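\documentclass[11pt,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\newcommand{\ex}{\mathcal{E}}
\newcommand{\gen}{\mathcal{L}}
\newcommand{\sP}{\#\mathrm{P}}

\begin{document}

\title{The Complexity of Evolution in Undirected Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine the complexity of computing the fixation probability of an advantageous mutant in the generalized Moran process on simple, unweighted, undirected graphs. For every fixed rational fitness $r>1$, computing this probability to a given number of bits is $\sP$-hard, and a $\sP$ oracle suffices to do it. For any $\varepsilon>0$, hardness holds already for graphs that are obtained from the complete graph $K_n$ by deleting at most $n^{\varepsilon}$ edges. We also prove that it is $\sP$-hard just to decide whether a given graph is an \emph{amplifier}, or whether it is a \emph{suppressor}. Thus neither class has an efficiently verifiable characterization, unless the polynomial hierarchy collapses.

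\medskip
\noindent\textbf{Keywords:} Evolutionary dynamics, Moran process, fixation probability, amplifiers, counting complexity.
\end{abstract}

\section{Introduction}

The Moran process~\cite{Moran} describes the competition between a new mutation and a resident population. In its generalization by Lieberman, Hauert, and Nowak~\cite{LHN}, the individuals are the vertices of a connected graph $G$. Mutants have fitness $r$ and residents have fitness~$1$. In each step an individual is drawn with probability proportional to its fitness, and its type is copied to a uniformly random neighbor. The \emph{fixation probability} $f_r(G)$ is the probability that one mutant, placed uniformly at random, takes over the graph. For $r>1$, a graph on $n$ vertices is an \emph{amplifier} if $f_r(G)>f_r(K_n)$ and a \emph{suppressor} if $f_r(G)<f_r(K_n)$.

The basic aim of the theory is to read the fixation probability off the structure of the graph. The Isothermal Theorem~\cite{LHN} achieves this for regular graphs, which all have fixation probability $(1-r^{-1})/(1-r^{-n})$. Formulas are also known for stars, complete bipartite graphs, and related families~\cite{BR,HV,MGP}. For arbitrary undirected graphs, Mertzios and Spirakis~\cite{MS} proved a lower bound in terms of the degrees (the Thermal Theorem) and a limit on the strength of amplifiers. Later work determined the strongest amplifiers~\cite{Gia,GLLMPP} and constructed strong suppressors~\cite{Gia,GLR}. To evaluate a given graph exactly, however, the general method is still to solve a linear system with one unknown for each set of vertices~\cite{HMTB}.

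On undirected graphs with $r>1$, simulation gives a fully polynomial randomized approximation scheme (FPRAS). This was shown by D\'iaz et al.~\cite{DGMRSS}, and faster schemes appear in~\cite{CIN,GLR}. Their running time is exponential in the number of bits requested. The first-order behavior as $r\to1$ can be computed in polynomial time~\cite{Allen}. The closest hardness results are those of Ibsen-Jensen, Chatterjee, and Nowak~\cite{ICN}. They concern richer ecological and game-theoretic models, in which the ability of an individual to reproduce depends on the types around it. For the original process, with constant fitness, the complexity of computing $f_r(G)$ has remained open; see e.g.~\cite[Section~4.1]{BKPRT}.

\medskip
\noindent\textbf{Our contribution.} We resolve this problem for every fixed rational $r>1$. We prove that computing $f_r(G)$ within $2^{-k}$, where $k$ is given in unary, is equivalent to $\sP$ under polynomial-time Turing reductions (Theorem~\ref{thm:fix}). So, unless $\mathrm{FP}=\sP$, no polynomial-time algorithm computes $f_r(G)$ exactly. The hard instances are very close to the homogeneous population: for any fixed $\varepsilon>0$, they arise from $K_n$ by deleting at most $n^{\varepsilon}$ edges. In particular, almost all their vertices have degree $n-1$, and the ratio of any two degrees tends to~$1$. The exact solvability given by the Isothermal Theorem is therefore lost under a very small perturbation.

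One could still hope for a structural criterion that separates amplifiers from suppressors without computing anything precisely. Our second result is that recognizing amplifiers is itself $\sP$-hard, and so is recognizing suppressors (Theorem~\ref{thm:amp}). Neither problem belongs to $\mathrm{NP}$, or to any level of the polynomial hierarchy, unless the hierarchy collapses. Both reductions use graphs of unbounded degree; we do not settle the bounded-degree case.

Because of the FPRAS, a reduction has to work with exponentially small effects. We attach an instance of counting perfect matchings to a large clique and expand the fixation probability in the inverse size of the clique. For this we use centered products, in the spirit of the correlation function methods for particle systems~\cite{DP}. The coefficients of the expansion are rational functions of two parameters which describe the attachment. We show that, at a negative parameter value which corresponds to no graph, one of these functions has a pole whose residue counts pairs of perfect matchings. Interpolation, a standard tool of counting complexity, then recovers this residue from almost complete graphs. For the second result we join graphs into long necklaces, in which their deviations from the homogeneous population add up. Using the Chinese Remainder Theorem, we balance an unknown deviation against known ones with exponential precision.

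Section~\ref{sec:prelim} contains the definitions and the upper bound. We treat the computation of the fixation probability in Section~\ref{sec:fix} and the recognition problems in Section~\ref{sec:amp}.

\section{Preliminaries}\label{sec:prelim}

The process always runs on a simple, connected, undirected graph $G=(V,E)$ with at least two vertices. We fix a rational $r=r_1/r_2>1$, in lowest terms, and put $s=r-1$. Constants and polynomial bounds may depend on $r$. We write $u\sim v$ if $uv\in E$, and $S+v$ and $S-v$ for adding and removing a vertex. As in~\cite{MS}, the \emph{temperature} of $v$ is $t_v=1/\deg v$, and $f_r(S)$ is the probability of fixation when $S$ is the set of mutants.

For a function $\psi$ on the subsets of $V$, let
\begin{equation}\label{eq:gen}
\gen\psi(S)=\sum_{v\in S,\ u\notin S,\ u\sim v}\Big(rt_v\big(\psi(S+u)-\psi(S)\big)+t_u\big(\psi(S-v)-\psi(S)\big)\Big).
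\end{equation}
This is the generator of the process in continuous time, where every individual reproduces at a rate equal to its fitness. The extinction probability $g=1-f_r$ is the unique solution of $\gen g=0$ with $g(\emptyset)=1$ and $g(V)=0$. Since absorption is certain, optional stopping gives the \emph{minimum principle}: if $\gen\psi\le0$ and $\psi(\emptyset),\psi(V)\ge0$, then $\psi\ge0$.

\begin{definition}
In the problem \textsc{Fixation}$_r$ we are given a graph $G$ and an integer $k$ in unary, and we must output a rational number within $2^{-k}$ of $f_r(G)$. In the problem \textsc{Amplifier}$_r$ (resp.\ \textsc{Suppressor}$_r$) we are given a graph $G$ on $n$ vertices, and we must decide whether $f_r(G)>f_r(K_n)$ (resp.\ $f_r(G)<f_r(K_n)$).
\end{definition}

Hardness always refers to deterministic polynomial-time Turing reductions. We reduce from counting the perfect matchings of a graph, which is $\sP$-hard by Valiant's theorem~\cite{Val}. It is convenient to measure a graph on $n$ vertices by its \emph{excess}
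\[
\ex(G)=n\Big(f_r(G)-1+\frac1r\Big)=\sum_{v\in V}\Big(\frac1r-g(v)\Big).
\]

\begin{definition}
A \emph{bead} is a connected graph with a distinguished ordered pair $(w,w')$ of adjacent vertices, where $ww'$ is not a bridge. The \emph{necklace} of the beads $X_1,\dots,X_L$ is obtained from their disjoint union by deleting the edges $w_iw_i'$ and adding the edges $w_i'w_{i+1}$, with indices modulo $L$. The necklace of $L$ copies of $X$ is denoted by $X^{(L)}$.
\end{definition}

A necklace is simple and connected, and every vertex keeps its degree. Moreover $X^{(1)}=X$, and the projection from $X^{(L)}$ to $X$ is a bijection on every neighborhood.

The next two lemmas use the potential $\phi(S)=\sum_{v\in S}t_v$ of~\cite{DGMRSS}. A step is \emph{effective} if it changes the set of mutants. The drift of $\phi$ in effective steps was bounded in~\cite{CIN}, and early termination of the process was also used in~\cite{GLR}.

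\begin{lemma}\label{lem:local}
Suppose that all degrees are at most $\Delta$, and let $\zeta=s/((r+1)\Delta)$. Let $g_\rho(v)$ be the probability that the process started at $\{v\}$ becomes extinct within $\rho$ effective steps. Then $0\le g(v)-g_\rho(v)\le2\zeta^{-2}e^{-\zeta^2\rho/2}$.
\end{lemma}

\begin{proof}
Given that an effective step uses the edge between a mutant $x$ and a resident $y$, the expected increase of $\phi$ is $st_xt_y/(rt_x+t_y)\ge\zeta$. Let $S_j$ be the set of mutants after $j$ effective steps. Then $\phi(S_j)-\phi(S_0)-\zeta j$, stopped at absorption, is a submartingale whose increments lie in an interval of length $2$. If extinction occurs at step $j$, its value at that step is at most $-\zeta j$. By the Azuma--Hoeffding inequality this has probability at most $e^{-\zeta^2j/2}$. Now sum over $j>\rho$.\qed
\end{proof}

\begin{lemma}\label{lem:upper}
\textsc{Fixation}$_r$ can be solved in polynomial time with a $\sP$ oracle.
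\end{lemma}

\begin{proof}
The Markov chain with transition matrix $I+\gen/(rn)$ has the same fixation probabilities as the Moran process. Until absorption, each of its steps increases $\phi\in[0,n]$ by at least $s/(rn^3)$ in expectation. So the expected absorption time from any state is at most $rn^4/s$. By Markov's inequality, applied $k$ times, the chain is absorbed within $j=k\lceil2rn^4/s\rceil$ steps with probability at least $1-2^{-k}$. All transition probabilities are multiples of $1/M$, where $M=r_1n\cdot n!$. Hence a run of $j$ steps is encoded by an element of $V\times\{1,\dots,M\}^j$, and the number of codes that lead to fixation is a $\sP$ function.\qed
\end{proof}

\section{Computing the fixation probability}\label{sec:fix}

We first define the graphs of the reduction (Section~\ref{sec:probe}) and approximate their excess by an analytic function (Section~\ref{sec:trunc}). Then we locate the perfect matchings in one Taylor coefficient of this function (Section~\ref{sec:pole}) and extract their number (Section~\ref{sec:reduction}). The analysis is carried out for all necklaces $X^{(L)}$, with bounds independent of $L$. Theorem~\ref{thm:fix} needs only $L=1$; large $L$ is used in Section~\ref{sec:amp}.

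\subsection{A class of almost complete graphs}\label{sec:probe}

Let $\Gamma$ be a loopless multigraph with vertex set $A$ and edge set $B$, where $|A|=2m\ge4$ and $|B|=b>m$. Put $h=2m+b+2$. The \emph{probe graph} $X=X(\Gamma;N_1,N_2,N_3)$ has vertex set $A\cup B\cup C_1\cup C_2\cup C_3\cup\{w,w'\}$, where $|C_i|=N_i$. Its edges are as follows:
\begin{itemize}
\item $C_1\cup C_2\cup C_3\cup\{w,w'\}$ is a clique, and $B$ is a clique;
\item every $e\in B$ is adjacent to its two ends in $A$ and to all of $C_1$;
\item every $v\in A$ is adjacent to all of $C_1\cup C_2$.
\end{itemize}
We regard $X$ as a bead with distinguished pair $(w,w')$. It is almost complete when $N_1$ is much larger than $h$, $N_2$, and $N_3$.

Let $G=X^{(L)}$. We use the names $A,B,C_i$ also for the unions of their copies in $G$. Each of the $3L$ copies of $C_1,C_2,C_3$ is a \emph{cell}, and the remaining $hL$ vertices are the \emph{core vertices}. With $N=N_1+N_2+N_3$, define
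\[
\delta=\frac1{N_1},\qquad \tau=\frac{N_1}{N},\qquad \beta=\frac{N_1+N_2}{N},\qquad (\alpha_1,\alpha_2,\alpha_3)=(\tau,\ \beta-\tau,\ 1-\beta).
\]
We write $\alpha_C=\alpha_i$ if the cell $C$ is a copy of $C_i$. Put $\beta_v=\beta$ for $v\in A$, $\beta_v=\tau$ for $v\in B$, and $\beta_v=1$ otherwise. Then $\deg v=\beta_vN+a_v$, where the integer $a_v\in[0,h]$ does not depend on $N_1,N_2,N_3$. Writing $t_B$ for the common temperature of the vertices of $B$, we have
\begin{equation}\label{eq:temp}
N_i=\frac{\alpha_i}{\tau\delta},\qquad t_B=\frac{\delta}{1+(b+1)\delta},\qquad t_v=\frac{\tau\delta}{\beta_v+a_v\tau\delta}\quad(v\notin B).
\end{equation}
As a first approximation to $g(v)$ we use the number $q_v$ given by
\begin{equation}\label{eq:q}
q_v=\frac{y_v}{s+y_v},\qquad p_v=1-q_v,\qquad
y_v=\begin{cases}\beta+t_B\deg_\Gamma v&\text{if }v\in A,\\ \beta_v&\text{otherwise.}\end{cases}
\end{equation}
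Note that $y_vp_v=sq_v$. If $v$ lies in a cell, then $q_v=1/r$ and $rp_v=s$.

\subsection{A truncated linear system}\label{sec:trunc}

Consider multilinear polynomials in variables $\eta_v$, $v\in V$. Put $z_v=\eta_v-q_v$, $\eta^S=\prod_{v\in S}\eta_v$, and $z^T=\prod_{v\in T}z_v$. For $u\sim v$ define
\begin{align}
R_{vu}&=rt_v\eta_v(\eta_u-1)+t_u(1-\eta_v)\notag\\
&=rt_v\,z_vz_u+rt_vq_v\,z_u-(rt_vp_u+t_u)\,z_v+(t_up_v-rt_vq_vp_u).\label{eq:R}
\end{align}
For an edge $uv$, let $\mathcal D_{uv}$ be the operator that treats the other variables as scalars and maps $1,\eta_v,\eta_u,\eta_u\eta_v$ to $0,R_{vu},R_{uv},0$, respectively. Let $\mathcal D=\sum_{uv\in E}\mathcal D_{uv}$. Since $\mathcal D_{uv}z_v=R_{vu}$ and $\mathcal D_{uv}(z_uz_v)=-q_uR_{vu}-q_vR_{uv}$, we have
\begin{equation}\label{eq:D}
\mathcal Dz^T=\sum_{v\in T}\Big(\sum_{u\sim v,\ u\notin T}z^{T-v}R_{vu}-\sum_{u\sim v,\ u\in T}q_u\,z^{T-u-v}R_{vu}\Big).
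\end{equation}
A function $F$ on the subsets of $V$ defines a linear functional by $F[z^T]=F(T)$. Put $\widetilde F(S)=F[\eta^S]$. By~\eqref{eq:gen}, $\gen\widetilde F(S)=F[\mathcal D\eta^S]$. Expanding $\eta^S$ gives
\begin{equation}\label{eq:tilde}
\widetilde F(S)=\sum_{T\subseteq S}F(T)\prod_{v\in S\setminus T}q_v,\qquad
\gen\widetilde F(S)=\sum_{T\subseteq S}F[\mathcal Dz^T]\prod_{v\in S\setminus T}q_v.
\end{equation}

The \emph{pattern} of a set $T$ records its core vertices and the number of its vertices in each cell. We use the same letter for a set and its pattern. Let $\mathcal A(T,T')$ be the sum of the coefficients in~\eqref{eq:D} of all monomials with pattern $T'$. This entry vanishes unless $|T|-2\le|T'|\le|T|+1$. Summing over the vertices $u\notin T$ of a copy $C$ of $C_i$ just produces a factor $N_i-|T\cap C|$. Thus, by~\eqref{eq:temp} and~\eqref{eq:q}, the entries of $\mathcal A$ are rational functions of $\delta,\tau,\beta$. From now on we treat these three as independent variables.

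Each factor $N_i$ is multiplied by a temperature, and $N_2,N_3$ are never multiplied by $t_B$. The products that occur are
\begin{equation}\label{eq:Nt}
N_1t_B=\frac1{1+(b+1)\delta},\qquad N_it_v=\frac{\alpha_i}{\beta_v+a_v\tau\delta}\quad(v\notin B).
\end{equation}
So $\mathcal A$ is regular at $\delta=0$, and there only the sums over cells survive. At $\delta=0$, the contribution of $v\in T$ to~\eqref{eq:D} is
\begin{equation}\label{eq:zero}
z^{T-v}\Big(r\,z_v\bar z_v+rq_v\,\bar z_v-(s+\beta_v)\,z_v+(\beta_vp_v-sq_v)\Big),\qquad \bar z_v=\sum_C\frac{\alpha_C}{\beta_v}\,z_C.
\end{equation}
Here $C$ ranges over the cells that contain neighbors of $v$, and $z_C$ stands for a new vertex of $C$. The coefficients of $\bar z_v$ sum to $1$. The term $\beta_vp_v-sq_v$ vanishes at $\delta=0$; we display it for later use.

For an integer $\kappa\ge h$, the \emph{truncated system} for a function $F$ on patterns is
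\begin{equation}\label{eq:system}
F(\emptyset)=1,\qquad(\mathcal AF)(T)=0\ \text{ if }1\le|T|\le\kappa,\qquad F(T)=0\ \text{ if }|T|>\kappa.
\end{equation}

\begin{lemma}\label{lem:trunc}
Let $\theta=s/(8r)$. There is $\varepsilon_0\in(0,\frac12)$, depending only on $r$, such that the following holds whenever $1-\varepsilon_0\le\tau\le\beta\le1$.
\begin{enumerate}
\item[(a)] For complex $\delta$ with $|\delta|\le\varepsilon_0/\kappa$, the system~\eqref{eq:system} has a unique solution. It is holomorphic in $\delta$ and satisfies $|F(T)|\le\theta^{|T|}$.
\item[(b)] If $\delta,\tau,\beta$ come from integers $N_1\ge\kappa/\varepsilon_0$ and $N_2,N_3\ge\kappa+3$, then $g(v)=q_v+F(\{v\})+O(N\kappa2^{-\kappa})$ for every vertex $v$ of $X^{(L)}$. The implied constant depends only on $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $1\le|T|\le\kappa+2$. By~\eqref{eq:zero}, row $T$ of $\mathcal A$ at $\delta=0$ is the sum of three parts. The first is the diagonal entry $-\sum_{v\in T}(s+\beta_v)$. The second has nonnegative entries at patterns of size $|T|$, with sum at most $|T|$, because $rq_v\le1$. The third has nonnegative entries at patterns of size $|T|+1$, with sum $r|T|$.

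Passing from $0$ to $\delta$ changes the row by $O(|T|\kappa|\delta|)$ in $\ell_1$-norm. Indeed, a vertex $v\in T$ has $O(\kappa)$ neighbors in the core or in $T$, and each contributes $O(|\delta|)$. It has neighbors in at most three cells, and for each of these the coefficients change by $O(\kappa|\delta|)$, by~\eqref{eq:temp}, \eqref{eq:q}, and~\eqref{eq:Nt}.

Let $F$ satisfy~\eqref{eq:system}, except that $F(\emptyset)$ is arbitrary, and put $\|F\|=\max_T|F(T)|\theta^{-|T|}$. For $1\le|T|\le\kappa$, the equation of row $T$ gives
\[
(r-\varepsilon_0)\,|F(T)|\,\theta^{-|T|}\le\big(1+r\theta+O(\varepsilon_0)\big)\|F\|.
\]
For small $\varepsilon_0$ the factor on the right is smaller than $r-\varepsilon_0$, since $r\theta=s/8$. Hence $\|F\|=|F(\emptyset)|$. Taking $F(\emptyset)=0$ shows that the system is nonsingular, so its solution is holomorphic. Taking $F(\emptyset)=1$ gives the bound.

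(b) Regard $F$ as a function on sets, and put $\lambda=1-2\theta$. As $y_v\le2$, we have $p_v\ge s/(r+1)\ge4\theta$, and so $q_v+2\theta\le\lambda$. The value $F[\mathcal Dz^T]$ is zero unless $|T|\in\{\kappa+1,\kappa+2\}$. In that case it is $O(\kappa\theta^{|T|})=O(\kappa2^{-\kappa})(2\theta)^{|T|}$, by the bounds in (a). Thus~\eqref{eq:tilde} gives, for small $\varepsilon_0$,
\[
|\gen\widetilde F(S)|=O(\kappa2^{-\kappa})\lambda^{|S|},\qquad\widetilde F(\emptyset)=1,\qquad|\widetilde F(V)|\le\lambda^N\le2^{-\kappa}.
\]
All degrees lie between $(1-\varepsilon_0)N$ and $(1+\varepsilon_0)N$, and $r\lambda=1+3s/4$. So, for small $\varepsilon_0$ and $S\notin\{\emptyset,V\}$,
\[
\gen\lambda^{|S|}=(1-\lambda)\lambda^{|S|-1}\sum_{v\in S,\ u\notin S,\ u\sim v}(t_u-r\lambda t_v)\le-\Omega(1/N)\,\lambda^{|S|}.
\]
For a large enough constant $c$, the minimum principle therefore applies to both functions
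\[
2^{-\kappa}+cN\kappa2^{-\kappa}\lambda^{|S|}\pm\big(g(S)-\widetilde F(S)\big).
\]
The claim follows, since $\widetilde F(\{v\})=q_v+F(\{v\})$.\qed
\end{proof}

Let $v_C$ denote a vertex of the cell $C$, and define
\begin{equation}\label{eq:Phi}
\Phi(\delta,\tau,\beta)=\frac1L\Big(\tau\delta\sum_{v\text{ core}}F(\{v\})+\sum_{C\text{ cell}}\alpha_CF(\{v_C\})\Big).
\end{equation}
In the situation of Lemma~\ref{lem:trunc}(a), $\Phi$ is holomorphic in $\delta$ and $|\Phi|\le\theta(h|\delta|+1)\le1$. In the situation of Lemma~\ref{lem:trunc}(b) we have $\Phi=\frac1{LN}\sum_{v\in V}F(\{v\})$, and therefore
\begin{equation}\label{eq:link}
\Phi=\frac1N\Big(\sum_{v\in V(X)}\Big(\frac1r-q_v\Big)-\frac{\ex(X^{(L)})}L\Big)+O(N\kappa2^{-\kappa}).
\end{equation}

\subsection{A pole that counts perfect matchings}\label{sec:pole}

Put $\ell=8m-2$ and assume that $\kappa\ge3\ell$. Let $\Phi_\ell(\tau,\beta)$ be the coefficient of $\delta^\ell$ in $\Phi$. We first write it as a finite sum over walks.

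Let $\Pi$ be the matrix formed by the terms $rq_v\bar z_v=\bar z_v$ of~\eqref{eq:zero} for which $v$ lies in a cell. Thus $\Pi$ moves one cell vertex of $T$ to a cell $C$ of the same bead, with weight $\alpha_C$. Define
\[
D=\operatorname{diag}\Big(\sum_{v\in T}(s+\beta_v)\Big)-\Pi,\qquad W=\mathcal A+D.
\]
The matrix $D$ is block diagonal, where a block consists of the patterns with a given core part and a given number $c$ of cell vertices. On functions of the cells of $c$ labeled vertices, $\Pi$ is a sum of $c$ commuting idempotents, one for each vertex. Functions on the block are the symmetric ones among these. Hence $\prod_{j=0}^c(\Pi-jI)=0$ on the block. On every block other than $\{\emptyset\}$ we thus have
\[
D^{-1}=\sum_{j=0}^c\frac{\Pi_j}{\sum_{v\in T}(s+\beta_v)-j},\qquad\text{where }\ \Pi_j=\prod_{0\le i\le c,\ i\ne j}\frac{\Pi-iI}{j-i}.
\]
The denominators have the form
\begin{equation}\label{eq:forms}
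|T\cap A|(s+\beta)+|T\cap B|(s+\tau)+js+j'r,\qquad j,j'\ge0,\quad j+j'=|T\setminus(A\cup B)|.
\end{equation}

The system~\eqref{eq:system} says that $F=D^{-1}WF$ on the patterns of sizes $1,\dots,\kappa$. By~\eqref{eq:zero}, an entry of $W$ is divisible by $\delta$ unless it raises the number of cell vertices by one. So the iteration of this equation converges as a formal power series in $\delta$. It expresses $F(T)$ as the total weight of all \emph{walks} from $T$ to $\emptyset$ through patterns of size at most $\kappa$. A walk alternates between $D^{-1}$-\emph{moves} and $W$-\emph{moves}, stops on reaching $\emptyset$, and has as its weight the product of the corresponding matrix entries.

\begin{lemma}\label{lem:rational}
We have $\Phi_\ell=P/Q$ for polynomials $P,Q$ in $\tau,\beta$ of degree at most $d=O(\ell^5)$. The bound $d$ and the polynomial $Q$ depend only on $m$ and $r$ and are computable in time polynomial in $m$. Moreover $Q(0,\beta)$ is not identically zero.
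\end{lemma}

\begin{proof}
Consider a walk from a singleton that contributes to $\Phi_\ell$. At most $\ell$ of its $W$-moves do not raise the number of cell vertices, and each of these lowers that number by at most two. As the walk ends at $\emptyset$, it has at most $3\ell$ moves of each kind, and its patterns have size at most $3\ell$.

By~\eqref{eq:temp}--\eqref{eq:D} and~\eqref{eq:Nt}, the coefficient of $\delta^j$ in an entry of $W$ is a polynomial of degree $O(j+1)$ divided by $(\beta(s+\beta)(s+\tau))^{O(j+1)}$. An entry of $D^{-1}$ is a sum of polynomials of degree at most $3\ell$, each divided by one form~\eqref{eq:forms}. For $1\le|T|\le3\ell$ there are $O(\ell^4)$ possible forms $i(s+\beta)+i'(s+\tau)+js+j'r$. They include $s+\beta$ and $s+\tau$, and none vanishes identically at $\tau=0$. So we can take for $Q$ the product of $\beta$ and all these forms, raised to a fixed sufficiently large multiple of $\ell$.\qed
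\end{proof}

Lemma~\ref{lem:rational} defines $\Phi_\ell$ far outside the range of Lemma~\ref{lem:trunc}. Put
\[
\Psi(\beta)=\frac{\partial\Phi_\ell}{\partial\tau}(0,\beta),\qquad\beta_0=-s-\frac{s}{2m}.
\]
Let $\sigma(\Gamma)$ be the number of triples $(M_1,M_2,e)$, where $M_1,M_2$ are perfect matchings of $\Gamma$ and $e\in M_1\cap M_2$.

The next lemma is the main step of the reduction. Informally, at $\tau=0$ the mutants in $B$ move among the edges of $\Gamma$ and leave marks on their ends. The pole $\beta_0$ selects the walks which mark all of $A$ and then erase all marks. The order $\ell$ is just large enough for this, provided that both phases use a perfect matching.

\begin{lemma}\label{lem:residue}
The residue of $\Psi$ at $\beta_0$ equals $\mu\cdot\sigma(\Gamma)$, where $\mu$ depends only on $m,b,r$, and $\mu\ge(rm)^{-8m}$.
\end{lemma}

\begin{proof}
Call a vertex \emph{outer} if it is not in $A\cup B\cup C_1$. Outer vertices have no neighbors in $B$. The coefficients of all weights are regular at $\tau=0$ for generic $\beta$, so we may compute modulo $\tau^2$.

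\medskip
\noindent\textbf{Step 1: the moves at $\tau=0$.} At $\tau=0$ we have $t_v=0$ and $N_1t_v=0$ for $v\notin B$, and $q_e=0$ for $e\in B$. Only two kinds of terms of~\eqref{eq:D} remain.

The first kind are the sums over the copies of $C_2$ and $C_3$, for $v\notin B$. They give exactly~\eqref{eq:zero}, where now $\bar z_v$ involves only outer vertices. By~\eqref{eq:q}, the term $\beta_vp_v-sq_v$ equals $-t_Bp_v\deg_\Gamma v$ if $v\in A$, and it is zero otherwise.

The second kind come from edges with an end in $B$. For $e,e'\in B$ and $v\in A\cup C_1$, equation~\eqref{eq:R} becomes
\begin{equation}\label{eq:cold}
R_{ee'}=t_B\big(rz_ez_{e'}-(r+1)z_e+1\big),\qquad R_{ev}=rt_Bz_e(z_v-p_v),\qquad R_{ve}=t_B(p_v-z_v).
\end{equation}
Recall also that $D^{-1}$ is a polynomial in $\Pi$ on each block. We obtain two facts about the moves whose weight is nonzero at $\tau=0$:
\begin{enumerate}
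\item[(i)] no such move lowers the number of outer vertices;
\item[(ii)] no such move adds a core vertex to a pattern that is disjoint from $B$.
\end{enumerate}

\noindent\textbf{Step 2: walks that start outside $B$.} A walk that starts in $A\cup C_1$ has a prefactor divisible by $\tau$ in~\eqref{eq:Phi}. If it contributes to $\Psi$, then all its moves have nonzero weight at $\tau=0$. By (ii), it never gains a core vertex.

A walk that starts at an outer vertex has a move which lowers the number of outer vertices. By (i), the weight of this move is divisible by $\tau$. If the walk contributes to $\Psi$, then all its other moves have nonzero weight at $\tau=0$. The exceptional move is a $D^{-1}$-move, or it comes from an edge with an outer end. So it adds no vertex of $B$ and at most one vertex of $A$.

In both cases, by (ii), all patterns of the walk satisfy $T\cap B=\emptyset$ and $|T\cap A|\le1$. For such patterns no form~\eqref{eq:forms} vanishes at $(\tau,\beta)=(0,\beta_0)$. Neither does $\beta(s+\beta)(s+\tau)$. So these walks do not contribute to the residue.

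\medskip
\noindent\textbf{Step 3: walks that start in $B$.} These have prefactor $\tau\delta/L$. So we set $\tau=0$ in their weights and look at the coefficient of $\delta^{\ell-1}=\delta^{8m-3}$. By (i), a walk of nonzero weight never contains an outer vertex. It therefore stays in one bead, and the $L$ beads cancel the factor $1/L$.

Write $T_A,T_B,T_C$ for the parts of $T$ in $A,B,C_1$. At $\tau=0$, a move of $\Pi$ from $T$ always creates an outer vertex. So every $D^{-1}$-move of the walk stays at its pattern and has weight
\begin{equation}\label{eq:energy}
\frac1{s|T_B|+(s+\beta)|T_A|+r|T_C|}.
\end{equation}
At $\beta_0$ we have $(s+\beta)|T_A|=-s|T_A|/(2m)\ge-s$. So the denominator vanishes there if and only if $T_A=A$, $|T_B|=1$, and $T_C=\emptyset$. Call such patterns \emph{critical}. Only walks that visit a critical pattern contribute to the residue.

For $v\in A$, let $\nu_v$ be the number of edges in $T_B$ that are incident with $v$ in $\Gamma$. By Step~1, the $W$-moves that change $T_A$ or $T_B$ are as follows:
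\[
\begin{array}{l@{\qquad}l}
\text{move}&\text{weight}\\ \hline
\text{add a given }e\in B&rt_B|T_B|\\
\text{remove a given }e\in B&t_B(b-|T_B|)\\
\text{add a given }v\in A&rt_B\nu_v\\
\text{remove a given }v\in A&t_Bp_v(rq_v-1)\nu_v
\end{array}
\]
The last weight is the sum of three terms: $-t_Bp_v\deg_\Gamma v$ from~\eqref{eq:zero}, $t_Bp_v(\deg_\Gamma v-\nu_v)$ from $R_{ve}$ with $e\notin T$, and $rt_Bq_vp_v\nu_v$ from $-q_vR_{ev}$ with $e\in T$. Every other $W$-move adds a vertex of $C_1$, removes one, or leaves the pattern unchanged. All $W$-moves have weight divisible by $\delta$, except those that add a vertex of $C_1$.

\medskip
\noindent\textbf{Step 4: counting the walks.} Before the first critical pattern, all $2m$ vertices of $A$ are added. Each is added while an incident edge is in $T_B$. So the edges that occur in this phase cover $A$, and there are at least $m$ of them. The phase starts and ends with $|T_B|=1$. Hence it has at least $m-1$ additions and $m-1$ removals of edges.

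After the last critical pattern, all $2m$ vertices are removed, again each in the presence of an incident edge. This phase has at least $m-1$ additions and $m$ removals of edges.

These moves already supply $(4m-2)+(4m-1)=8m-3$ factors $\delta$. So a contributing walk has no other $W$-moves; in particular it adds no vertex of $C_1$, since removing it would cost another factor. It follows that exactly one factor~\eqref{eq:energy} belongs to a critical pattern, say to $A\cup\{e\}$. Moreover, exactly $m$ edges occur in each phase. They form perfect matchings $M_1$ and $M_2$, both containing $e$.

In the coefficient of $\delta^{8m-3}$, we replace $t_B$ by $1$ in the table and $q_v$ by $\beta/(s+\beta)$. The resulting weights involve $\Gamma$ only through $b$ and through the incidences within the current matching. Any two pairs $(M,e)$ differ only by a relabeling. So the total weight of the possible first phases is the same for all $(M_1,e)$, and likewise for the second phases. Hence every triple $(M_1,M_2,e)$ contributes the same residue $\mu$, which depends only on $m,b,r$.

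It remains to exclude cancellation. The critical factor has residue $1/(2m)$. By the table, $T_B$ is nonempty until the walk ends. So the other $8m-4$ denominators~\eqref{eq:energy} lie in $(0,sm]$ at $\beta_0$. The first three weights of the table are at least $1$, as $b>m$. At $\beta_0$ we have $q_v=2m+1$ and $p_v=-2m$ for $v\in A$. So the fourth weight is less than $-1$, and it occurs exactly $2m$ times. Thus every walk contributes a positive amount, which is at least $(2m)^{-1}(sm)^{-(8m-4)}\ge(rm)^{-8m}$. Finally, every triple has such a walk: treat the edges of $M_1$ one at a time, ending with $e$, and then those of $M_2$, starting with $e$.\qed
\end{proof}

\subsection{The fixation probability is $\sP$-hard}\label{sec:reduction}

We now recover the residue from graphs for which $\tau$ and $\beta$ are both close to $1$.

\begin{lemma}\label{lem:reduction}
Fix $\varepsilon>0$. Given $\Gamma$, we can construct in polynomial time an integer $\kappa$, in unary, and a list of probe graphs with the following properties.
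\begin{enumerate}
\item[(a)] Every graph $X$ in the list has at most $|V(X)|^\varepsilon$ non-edges.
\item[(b)] Suppose that, for one value $L\ge1$, we are given $\ex(X^{(L)})/L$ within $2^{-\kappa}$ for every $X$ in the list. Then we can count the perfect matchings of $\Gamma$ in polynomial time, without knowing $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma^+$ be the disjoint union of $\Gamma$ and one edge. Then $\sigma(\Gamma^+)-\sigma(\Gamma)$ is the square of the number of perfect matchings of $\Gamma$. So it suffices to compute $\sigma$. Let $\Gamma_0$ consist of $m$ disjoint edges, one of which is replaced by $j=b-m+1$ parallel edges. It has the same $m$ and $b$ as $\Gamma$, and $\sigma(\Gamma_0)=j+(m-1)j^2$. By Lemma~\ref{lem:residue}, the ratio of the residues for $\Gamma$ and $\Gamma_0$ is $\sigma(\Gamma)/\sigma(\Gamma_0)$. Now $\sigma(\Gamma)$ is an integer of size at most $b4^b$, and $\mu\ge(rm)^{-8m}$. Hence it suffices to approximate residues within $2^{-k}$, where $k$ is a sufficiently large polynomial in $h$. We describe this for $\Gamma$, and use the same $k$ for the other three multigraphs.

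The residue is a linear form in the coefficients of $P$. Its weights are the residues at $\beta_0$ of the functions $\partial_\tau(\tau^i\beta^j/Q)|_{\tau=0}$, for $0\le i,j\le d$. These are rational numbers computable in polynomial time. Choose $k\ge100(d+h+\ell)$ so that the sum of their absolute values and $\max_{[0,1]^2}|Q|$ are both at most $2^k$. We also assume that $k$ exceeds a suitable constant depending on $r$ and $\varepsilon$. Put $\kappa=k^2$ and $N_0=k^c$, where $c=\max\{20,\lceil5/\varepsilon\rceil\}$. For $0\le i,j\le d$ and $1\le x\le k$, take the probe graph with
\[
N=xN_0,\qquad N_2+N_3=x(5\kappa+i),\qquad N_3=x(2\kappa+j).
\]
Every non-edge has one end in $A\cup B$ and the other end outside $C_1$. So there are at most $h(h+6k\kappa)\le k^5\le N_0^\varepsilon$ non-edges, which proves (a).

The parameters of this graph are
\[
\tau=1-\frac{5\kappa+i}{N_0},\qquad\beta=1-\frac{2\kappa+j}{N_0},\qquad\delta=\frac1{\tau N_0}\cdot\frac1x,
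\]
and they satisfy the hypotheses of Lemma~\ref{lem:trunc}. Fix $i$ and $j$. By Cauchy's estimate on the disc $|\delta|\le\varepsilon_0/\kappa$, at these $k$ values of $\delta$ the function $\Phi$ differs from its Taylor polynomial of degree $k-1$ by at most $2(2\kappa/(\varepsilon_0N_0))^k$. Since $\kappa\le N_0^{1/10}$, the given data and~\eqref{eq:link} determine the values of this polynomial within $N_0^{-3k/4}$.

We interpolate it in the variable $1/x$. The nodes lie in $[0,1]$ and are at least $k^{-2}$ apart. By Lagrange's formula, the error grows by a factor of at most $k(2k^2)^{k-1}\le N_0^{3k/20}$ in each coefficient. Rescaling the coefficient of degree $\ell$ costs a further factor of at most $N_0^\ell\le N_0^{k/100}$. So we obtain $\Phi_\ell(\tau,\beta)$ within $N_0^{-k/2}$.

We now know $P=Q\Phi_\ell$ within $2^kN_0^{-k/2}$ on a $(d+1)\times(d+1)$ grid in $[0,1]^2$ with spacing $1/N_0$. This is one and the same polynomial $P$ at all grid points, because $\kappa$ and $L$ are fixed. Interpolating its coefficients multiplies the error by at most $(d+1)^2(2N_0)^{2d}\le N_0^{k/10}$. So we obtain the residue within $4^kN_0^{-2k/5}\le2^{-k}$. All computations are exact and use rational numbers of polynomial length.\qed
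\end{proof}

\begin{theorem}\label{thm:fix}
For every rational $r>1$, the problem \textsc{Fixation}$_r$ is $\sP$-hard and is solvable in $\mathrm{FP}^{\sP}$. For every $\varepsilon>0$, it remains $\sP$-hard on the graphs that are obtained from $K_n$ by deleting at most $n^\varepsilon$ edges.
\end{theorem}

\begin{proof}
The upper bound is Lemma~\ref{lem:upper}. Counting perfect matchings is trivial for the graphs excluded by our assumptions $|A|=2m\ge4$ and $b>m$. For all other graphs, apply Lemma~\ref{lem:reduction} with $L=1$. If $X$ has $n$ vertices, then one query with precision $\kappa+\lceil\log_2n\rceil$ gives $\ex(X)$ within $2^{-\kappa}$.\qed
\end{proof}

Since $f_r(G)$ is the average of the values $f_r(v)$, we obtain the following.

\begin{corollary}
Let $r>1$ be rational. Unless $\mathrm{FP}=\sP$, neither $f_r(G)$ nor the fixation probability $f_r(v)$ of a given vertex can be computed exactly in polynomial time on undirected graphs.
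\end{corollary}

\section{Recognizing amplifiers and suppressors}\label{sec:amp}

An oracle for \textsc{Amplifier}$_r$ essentially reports the sign of the excess. We show that the excess of a necklace is almost additive (Section~\ref{sec:add}), and we construct beads that shift it by prescribed amounts (Section~\ref{sec:beads}). Binary search then turns signs into values (Section~\ref{sec:recognition}).

\subsection{Additivity of the excess}\label{sec:add}

Given beads $X_1,\dots,X_M$, let $Z(L_1,\dots,L_M)$ be the necklace which consists of a run of $L_1$ copies of $X_1$, followed by a run of $L_2$ copies of $X_2$, and so on.

\begin{lemma}\label{lem:add}
For every bead $X$, the limit $\gamma(X)=\lim_{L\to\infty}\ex(X^{(L)})/L$ exists. Moreover, there is a polynomial $L_0=L_0(n,k)$ with the following property. Suppose that each $X_i$ has at most $n$ vertices and that $L_i'\ge L_i\ge L_0$ for all $i$. Then $Z=Z(L_1,\dots,L_M)$ and $Z'=Z(L_1',\dots,L_M')$ satisfy
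\[
\Big|\ex(Z')-\ex(Z)-\sum_i(L_i'-L_i)\gamma(X_i)\Big|\le2^{1-k}|V(Z')|.
\]
\end{lemma}

\begin{proof}
All degrees are at most $n$. By Lemma~\ref{lem:local}, there is $\rho$, polynomial in $n$ and $k$, such that $|g(v)-g_\rho(v)|\le2^{-k}$ in every necklace of these beads. Define $\ex_\rho$ like $\ex$, with $g_\rho$ in place of $g$, and let $L_0=2\rho+4$.

In a necklace of at least $L_0$ beads, $g_\rho(v)$ depends only on the position of $v$ in its bead and on the \emph{window} of $2\rho+3$ consecutive beads centered there. So $\ex_\rho(X^{(L)})/L$ has the same value $\gamma_\rho(X)$ for all $L\ge L_0$. It differs from $\ex(X^{(L)})/L$ by at most $2^{-k}|V(X)|$. Since $k$ is arbitrary, the limit $\gamma(X)$ exists, and $|\gamma(X)-\gamma_\rho(X)|\le2^{-k}|V(X)|$.

Extending a run of at least $L_0$ copies of $X_i$ by one copy adds one window consisting only of copies of $X_i$. The multiset of the other windows does not change. Hence $\ex_\rho(Z')-\ex_\rho(Z)=\sum_i(L_i'-L_i)\gamma_\rho(X_i)$, and the claim follows by adding up the errors.\qed
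\end{proof}

\subsection{Suppressing and amplifying beads}\label{sec:beads}

For a bead of negative excess we use the suppressor of Giakkoupis~\cite{Gia}. We repeat the argument, since we need it for necklaces.

\begin{lemma}\label{lem:neg}
There is a bead $Y$, depending only on $r$, with $\gamma(Y)\le-1$.
\end{lemma}

\begin{proof}
Take sets $V_1,V_2,V_3$ of sizes $a^4,a^3,a^2$. Partition $V_1$ into groups of size $a$, and join each group to its own vertex of $V_2$. Join $V_1$ completely to $V_3$, and distinguish one of these last edges.

Run the continuous-time process on $Y^{(L)}$ from a vertex $v\in V_1$. Stop it when $v$ reproduces onto its neighbor in $V_2$, or when a mutant in $V_3$ reproduces. Fixation requires one of these events. Before they occur, all mutants lie in $\{v\}\cup V_3$, and $v$ cannot become a mutant again once it has been replaced.

The neighbor of $v$ in $V_2$ replaces it at rate $1/a$. So $v$ is a mutant for expected time at most $a$, and the first event has probability at most $ra/(a^2+1)$. The expected number of offspring of $v$ is at most $ra$. An offspring in $V_3$ reproduces at rate $r$ and is replaced by a resident at rate at least $(a^4-1)/(a^2+1)=a^2-1$. So the second event has probability at most $ra\cdot r/a^2$. Thus $f_r(v)\le2r^2/a$, and
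\[
\gamma(Y)\le a^4\Big(\frac{2r^2}a-\frac sr\Big)+a^3+a^2.
\]
This is at most $-1$ for a large constant $a$.\qed
\end{proof}

For positive excess we use complete bipartite graphs. The product martingale in the next proof is known~\cite{HV,MGP}.

\begin{lemma}\label{lem:tune}
Given $k$, we can construct in time polynomial in $k$ beads $H_0,\dots,H_k$ and a positive integer $x_0\le\operatorname{poly}(k)$ with the following property. For every rational $x\ge x_0$, we can compute in polynomial time integers $c_0,\dots,c_k\ge0$ such that $\sum_ic_i=O(x)$ and $|\sum_ic_i\gamma(H_i)-x|\le2^{-k}$.
\end{lemma}

\begin{proof}
Let $a\ge3$, and regard $K_{a,2}$ as a bead. In $K_{a,2}^{(L)}$, define
\[
\xi_v=\frac{ra+2}{r(a+2r)}\ \text{ if }\deg v=a,\qquad\xi_v=\frac{a+2r}{r(ra+2)}\ \text{ if }\deg v=2.
\]
Both numbers lie in $(0,1)$, and $rt_v(\xi_u-1)+t_u(1/\xi_v-1)=0$ whenever $u\sim v$. So $\psi(S)=\prod_{v\in S}\xi_v$ satisfies $\gen\psi=0$, and $g=(\psi-\psi(V))/(1-\psi(V))$. As $L\to\infty$ we get $g(v)\to\xi_v$. Therefore
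\begin{equation}\label{eq:gamma}
\gamma(K_{a,2})=\frac{s(a-2)^2(a+2)}{r(a+2r)(ra+2)}=\frac{(r_1-r_2)\,r_2^2\,(a-2)^2(a+2)}{r_1(r_2a+2r_1)(r_1a+2r_2)}.
\end{equation}
For $a\ge3$ this is bounded below by a positive constant.

Let $H_0=K_{3,2}$, and let $y$ be the numerator of $\gamma(H_0)$. Let $\pi_1,\dots,\pi_k$ be the first $k$ primes larger than $\max\{r_1+r_2,2y\}$. They are bounded by a polynomial in $k$. For each $i$ choose $a\in\{3,\dots,\pi_i+2\}$ with $\pi_i\mid r_2a+2r_1$, and let $H_i=K_{a,2}$. Then $r_2(a\pm2)\equiv-2(r_1\mp r_2)\not\equiv0\pmod{\pi_i}$. So $\pi_i$ divides the denominator of the last fraction in~\eqref{eq:gamma}, but not its numerator $u_i$. In particular $u_i/\pi_i$ is a positive integer multiple of $\gamma(H_i)$.

Put $x_0=y(1+\sum_iu_i)$. Given $x\ge x_0$, round $x/y$ down to a multiple $x'$ of $1/(\pi_1\cdots\pi_k)$. By the Chinese Remainder Theorem, we can compute integers $e_0,\dots,e_k$ with
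\[
x'=e_0+\sum_{i=1}^ke_i\frac{u_i}{\pi_i},\qquad0\le e_i<\pi_i\quad(1\le i\le k).
\]
The choice of $x_0$ ensures that $e_0\ge0$. So this writes $yx'$ as $\sum_ic_i\gamma(H_i)$ with nonnegative integers $c_i$. We have $0\le x-yx'\le y/(\pi_1\cdots\pi_k)\le2^{-k}$. The lower bound on~\eqref{eq:gamma} gives $\sum_ic_i=O(x)$.\qed
\end{proof}

\subsection{Recognition is $\sP$-hard}\label{sec:recognition}

\begin{theorem}\label{thm:amp}
For every rational $r>1$, the problems \textsc{Amplifier}$_r$ and \textsc{Suppressor}$_r$ are $\sP$-hard.
\end{theorem}

\begin{proof}
We show that either oracle lets us compute $\gamma(X)$ within $2^{-\kappa-1}$, for any bead $X$, in time polynomial in $|V(X)|$ and $\kappa$. This suffices. Indeed, for the finitely many graphs $X$ of Lemma~\ref{lem:reduction}, these approximations are all within $2^{-\kappa}$ of $\ex(X^{(L)})/L$ once $L$ is large enough.

Let $k\ge|V(X)|$ be large. Consider the beads $X,Y,H_0,\dots,H_k$ and the number $x_0$ from Lemmas~\ref{lem:neg} and~\ref{lem:tune}. Take $L_0$ from Lemma~\ref{lem:add}, increased if necessary so that $L_0\ge k^2$. Let $n_0$ be the number of vertices of $Z(L_0+1,L_0,\dots,L_0)$. For $j\in\{0,1\}$ put
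\[
Z_j=Z(L_0+j,\ L_0+n_0+x_0+1,\ L_0,\dots,L_0).
\]
These graphs have $\operatorname{poly}(k)$ vertices. The absolute value of the excess of a graph is at most its number of vertices. So Lemmas~\ref{lem:add} and~\ref{lem:neg} give $\ex(Z_j)\le n_0-(n_0+x_0+1)+1=-x_0$ for large $k$. Thus $-\ex(Z_j)$ lies in the interval $[x_0,|V(Z_j)|]$.

For a rational $x$ in this interval, compute $c_0,\dots,c_k$ by Lemma~\ref{lem:tune}. Let $Z_j(x)$ be obtained from $Z_j$ by extending the run of each $H_i$ by $c_i$ copies. Its number $n$ of vertices satisfies $k^2\le n\le\operatorname{poly}(k)$, and by Lemma~\ref{lem:add},
\[
\big|\ex(Z_j(x))-\ex(Z_j)-x\big|\le2^{-k}\operatorname{poly}(k).
\]
The oracle compares $\ex(Z_j(x))$ with $\ex(K_n)=ns/(r(r^n-1))$, which lies in $[0,2^{-k}]$ for large $k$. So it correctly compares $x$ with $-\ex(Z_j)$, unless these two numbers are within $2^{-k}\operatorname{poly}(k)$ of each other. Binary search with $O(k)$ queries therefore finds $\ex(Z_j)$ within $2^{-k}\operatorname{poly}(k)$.

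By Lemma~\ref{lem:add} again, $\ex(Z_1)-\ex(Z_0)$ is within $2^{-k}\operatorname{poly}(k)$ of $\gamma(X)$. Taking $k=2\kappa+|V(X)|+O(1)$ makes the total error at most $2^{-\kappa-1}$.\qed
\end{proof}

Toda's theorem~\cite{Toda} states that the polynomial hierarchy is contained in $\mathrm P^{\sP}$. Together with Theorem~\ref{thm:amp}, it gives our last result.

\begin{corollary}
Let $r>1$ be rational. Unless the polynomial hierarchy collapses, neither the class of undirected amplifiers nor the class of undirected suppressors belongs to it. In particular, neither class is then in $\mathrm{NP}$ or in $\mathrm{coNP}$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{Allen} B.~Allen et al. Fixation probabilities in graph-structured populations under weak selection. \emph{PLoS Computational Biology}, 17(2), 2021.

\bibitem{BKPRT} J.~Brendborg, P.~Karras, A.~Pavlogiannis, A.~U.~Rasmussen, and J.~Tkadlec. Fixation maximization in the positional Moran process. In \emph{AAAI}, 2022. arXiv:2201.02248.

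\bibitem{BR} M.~Broom and J.~Rycht\'a\v{r}. An analysis of the fixation probability of a mutant on special classes of non-directed graphs. \emph{Proceedings of the Royal Society A}, 464, 2008.

\bibitem{CIN} K.~Chatterjee, R.~Ibsen-Jensen, and M.~A.~Nowak. Faster Monte-Carlo algorithms for fixation probability of the Moran process on undirected graphs. In \emph{MFCS}, 2017. arXiv:1706.06931.

\bibitem{DP} A.~De~Masi and E.~Presutti. \emph{Mathematical Methods for Hydrodynamic Limits}. Lecture Notes in Mathematics 1501, Springer, 1991.

\bibitem{DGMRSS} J.~D\'iaz, L.~A.~Goldberg, G.~B.~Mertzios, D.~Richerby, M.~Serna, and P.~G.~Spirakis. Approximating fixation probabilities in the generalized Moran process. \emph{Algorithmica}, 69(1):78--91, 2014.

\bibitem{Gia} G.~Giakkoupis. Amplifiers and suppressors of selection for the Moran process on undirected graphs. arXiv:1611.01585, 2016.

\bibitem{GLLMPP} L.~A.~Goldberg, J.~Lapinskas, J.~Lengler, F.~Meier, K.~Panagiotou, and P.~Pfister. Asymptotically optimal amplifiers for the Moran process. \emph{Theoretical Computer Science}, 758, 2019.

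\bibitem{GLR} L.~A.~Goldberg, J.~Lapinskas, and D.~Richerby. Phase transitions of the Moran process and algorithmic consequences. \emph{Random Structures \& Algorithms}, 56(3), 2020. arXiv:1804.02293.

\bibitem{HMTB} L.~Hindersin, M.~M\"oller, A.~Traulsen, and B.~Bauer. Exact numerical calculation of fixation probability and time on graphs. \emph{Biosystems}, 150:87--91, 2016.

\bibitem{HV} B.~Houchmandzadeh and M.~Vallade. Exact results for fixation probability of bithermal evolutionary graphs. arXiv:1211.2782, 2012.

\bibitem{ICN} R.~Ibsen-Jensen, K.~Chatterjee, and M.~A.~Nowak. Computational complexity of ecological and evolutionary spatial dynamics. \emph{Proceedings of the National Academy of Sciences}, 112(51):15636--15641, 2015.

\bibitem{LHN} E.~Lieberman, C.~Hauert, and M.~A.~Nowak. Evolutionary dynamics on graphs. \emph{Nature}, 433:312--316, 2005.

\bibitem{MS} G.~B.~Mertzios and P.~G.~Spirakis. Strong bounds for evolution in networks. In \emph{ICALP}, 2013. Full version: arXiv:1211.2384.

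\bibitem{MGP} T.~Monk, P.~Green, and M.~Paulin. Martingales and fixation probabilities of evolutionary graphs. \emph{Proceedings of the Royal Society A}, 470, 2014.

\bibitem{Moran} P.~A.~P.~Moran. Random processes in genetics. \emph{Proceedings of the Cambridge Philosophical Society}, 54(1):60--71, 1958.

\bibitem{Toda} S.~Toda. PP is as hard as the polynomial-time hierarchy. \emph{SIAM Journal on Computing}, 20(5):865--877, 1991.

\bibitem{Val} L.~G.~Valiant. The complexity of computing the permanent. \emph{Theoretical Computer Science}, 8(2):189--201, 1979.

\end{thebibliography}

\end{document}
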